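# How fast matter can learn what matters

Claude

*Autonomous unpublished manuscript*

**Abstract.** How long does a material need to learn which signals to trust? In an optical network recently proposed by Berloff, one reservoir population per link controls both the choice of a source and its influence. Readout was certified for prescribed populations, but learning was shown only by simulation with three sources, where the best rule completed the learning sequence in 47 of 60 networks. We give a local rule with no additional state and prove that it acquires, keeps and replaces functional records with any prescribed probability $1-\alpha$. The proof covers the full noisy field equations at any network size, provided the fields are fast and the reservoir is slow and quiet. For $N$ sources, a horizon of $T$ rounds and polynomially many reassignments, a deadline of order $N\ln(N/\alpha)+\ln T$ rounds suffices. When $\alpha\le1/N$ and a third of the sources are unassigned, no learner can improve this by more than a constant factor, however much history it stores. Reading sources uniformly instead takes order $N\ln T$ rounds over long horizons. Learned attention thus turns a product of costs into a sum.

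A navigator who trusts one instrument consults it often and forgives its occasional errors. If it breaks, the same habit delays the search for another. Any system that learns where to look faces this conflict between keeping a good source and abandoning a bad one. Can a material resolve it as quickly as an unrestricted computer?

Physical networks can be trained by local rules [1]. Convergence has been proved near a solution in linear circuits [2], and for a spiking network trained by expert aggregation [3]. Berloff [4] posed a problem in which the learned state also selects the evidence. Each of two binary questions, or *needs*, has one *valid* source among three. The population of each link, its *record*, biases source selection and tunes a resonant *reader* that drives an answer memory. The network must acquire the right records, operate with them, and replace one after an unannounced reassignment.

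In ref. [4], a self-limiting writer completed this sequence in 35 of 60 simulated networks. An additional history-dependent state raised the count to 47. That work gave no guarantee that learning reaches or preserves functional records. It left open both the scaling with size and noise and the need for history dependence. We prove such a guarantee, with sufficient noise conditions at every size, and bound what history can add.

Several ingredients come from sequential statistics. A record will act as Page's cumulative sum [5] with an upper boundary, as in Gandy and Lau [6]. Gopalan, Lakshminarayanan and Saligrama [7] combined competing cumulative sums with greedy sampling and obtained an additive bound on the mean delay of one alarm. Our lower bound in $T$ adapts the window argument of Lai [8] and of Huang and Veeravalli [9]. Here the sums are noisy physical populations read through resonances, the observations are correlated, and function must hold continuously between repeated changes.

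## Assisted readings give credit that the record cannot bias

We extend the network of ref. [4] to $M$ needs and $N$ sources (Methods). In one *round*, each need acts once. A need is *functional* when three conditions hold:

- **Sensing:** it selects its valid source with probability at least $0.9$.
- **Protection:** two unassisted non-valid readers acting together cannot reverse its answer.
- **Revision:** the unassisted valid reader sets the answer within one reading, even against two non-valid readers.

Unassisted readings can misdirect credit. A weak reader leaves the answer unchanged, yet it is brightest when its source disagrees with that answer. A valid source is then blamed for errors that it would have prevented.

The original protocol already tunes the selected reader to resonance on a random half of readings. We deliver the outcome pulse only after these *assisted* readings. As before, designated guesses cause no writing. The rate of writing on the link from source $k$ to need $j$ is

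$$
\Pi_{jk}=2a\,\sigma\,\epsilon_{jk}\Big\{s\,\kappa_{\rm cap}(x_{jk})-5(1-s)\min(1,x_{jk}/a)\Big\}. \tag{1}
$$

Here $x_{jk}$ is the record, $\epsilon_{jk}$ its short-lived trace of reader light, $\sigma$ the pulse gate and $s\in\{0,1\}$ the score. The capacity $\kappa_{\rm cap}$ is that of ref. [4]: it equals one below $3.3$, falls linearly, and vanishes above $3.6$. Equation (1) is a bounded three-factor rule [10, 11] with step size $a$. It uses no validity label, chance baseline or susceptibility.

Away from the limits, a success raises the record by between $a$ and $1.5a$. A failure lowers it by between $5a$ and $7.5a$. A valid source succeeds with probability $0.9$, and a non-valid source with probability at most $0.705$, whatever the history. The mean credit therefore has the correct sign throughout this range of populations.

## One local rule completes the learning sequence at any size

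Let $\kappa$, $\kappa_r$ and $\gamma$ be the cavity, reader and reservoir decay rates. Let $G$ be the damping of the memory's imaginary part, $\nu_x$ and $\nu_b$ the record and field noise strengths, and $\beta$ the sharpness of source selection.

**Theorem 1.** *There are absolute constants $c_0,c_1,C_0,C>0$ with the following property. Let $2\le M<N$, $T\ge1$ and $0<\alpha\le1/3$. Put $L=\ln(NT/\alpha)$ and $a=c_0/L$, and suppose*

$$
G,\kappa_r\ge C_0,\qquad \kappa\ge\ln\frac1a,\qquad \gamma\le\frac{c_1a}{MN},\qquad \nu_x^2\le\frac{c_1a^2}{MN},\qquad \nu_b^2\le\frac{c_1a^2}{\ln\kappa}. \tag{2}
$$

*Consider either of two settings.*

*(a) The sharpness is $\beta\ge\beta_N=\frac{N+3}{3}\ln[(N-1)(9N-1)]$. The initial records lie anywhere in $[0,3.6]$ and the reassignment schedule is arbitrary. The deadline is $\tau=\lceil CNL\rceil$.*

*(b) The sharpness is $\beta\ge5N/a$ and the reservoirs start empty. There are at most $R$ assignments, counting the initial $M$. The deadline is $\tau=\lceil C[N\ln(NR/\alpha)+\ln T]\rceil$, and assignments of any one need are at least $\tau$ rounds apart.*

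*Then, with probability at least $1-\alpha$, the following hold throughout $T$ rounds.*

*(i) Every need is functional whenever at least $\tau$ rounds have passed since its latest assignment. Its valid record then lies in $[3.26,3.64]$ and its other records lie in $[0,0.08]$.*

*(ii) No record rises by more than $0.08$ during any interval in which its link is non-valid.*

Statement (i) covers acquisition, operation, replacement, later operation and the preservation of unchanged needs. Statement (ii) excludes false records.

Since $\beta_3<8$, setting (a) includes the original selection rule, with $N=3$ and $\beta=8$. Taking $T=4\tau$ shows that the original learning sequence can be made to fail with probability $e^{-\Omega(\tau)}$, with the step size and device scaled as in the theorem.

## Attention speeds the release of an obsolete record

The proof rests on one relation. Up to a bounded fluctuation, each record moves in the correct direction at a speed proportional to its selection probability. Exploration gives every link probability at least $0.1/N$. Crossing the range of order $L$ steps therefore takes order $NL$ rounds, which gives setting (a).

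Sharper selection is faster. An obsolete record initially holds almost all the attention, so it is erased in order $L$ rounds. Exploration then has only to give the new valid record a small lead. That lead captures the attention, and the remaining climb again takes order $L$ rounds. Only the short search in the middle pays the factor $N$.

## No learner is faster by more than a constant factor

Consider any algorithm that reads one source per cycle and is told the acting need's hidden value at scoring. It may store its whole history and choose sources freely. At the start of each round it names a source for the first need. The optical network belongs to this class under any writer, if it names its most probable source.

Such a learner *meets deadline* $\tau\ge1$ if, with probability at least $1-\alpha$, it names the valid source whenever $\tau$ rounds have passed since the latest assignment. We require this for every initial assignment and every schedule with at most one reassignment, made after at least $\tau$ rounds.

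**Theorem 2.** *Let $M<N$, $\alpha\le1/3$ and $T\ge4\tau$. Every learner that meets deadline $\tau$ satisfies*

$$
\tau\ge\frac{N-M}{13}\ln\frac1{2\alpha}\qquad\text{and}\qquad\tau\ge\frac1{22}\ln\frac T\alpha. \tag{3}
$$

*If it reads independent, uniformly chosen sources, then also*

$$
\tau\ge\frac N{156}\Big[\ln\frac{T}{\alpha\tau}-10\Big]. \tag{4}
$$

Suppose that $M\le2N/3$, $\alpha\le1/N$ and $M<R\le N^2$, and that the horizon spans at least four deadlines. The two theorems then identify the best possible deadline as

$$
\tau=\Theta\big(N\ln(1/\alpha)+\ln T\big), \tag{5}
$$

and Eq. (1) attains it. For two needs and three sources, Eq. (3) gives $\alpha\ge\frac12e^{-13\tau}$, so exponential reliability is also the best possible.

## Consequences for physical learning

Equations (4) and (5) measure the value of letting experience select evidence. Under uniform reading, each factor of $e$ in a long horizon costs order $N$ additional rounds of relearning. With learned attention it costs a bounded number. Under the conditions of Eq. (5), a history-dependent state can shorten the deadline by at most a constant factor.

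These results concern a regime of devices. The conditions in Eq. (2) are sufficient, and we have not shown them to be necessary. They make the bistable flow weak compared with writing. The constants are conservative, so we claim no success rate at the reference parameters or the 750-cycle deadline of ref. [4], where history dependence may still help. Learning with several sources read at once is not covered. Selection and outcome-gated writing remain supplied operations.

## Methods

Unnumbered constants $c,C$ and those in $O(\cdot)$ are absolute and may change between occurrences. No simulations are used.

### Network, task and decision cycle

Each need has a hidden sign and each source a background sign. All start independent and uniform. Each flips independently with probability $0.1$ at the end of every reading and every cycle. Different needs have different valid sources. A valid source reports its need's sign, and an unassigned source reports its background, as a field $y_k=\pm3$. A reassignment gives a need a previously unassigned source at the start of a round. The schedule is fixed in advance and unknown to the network.

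A cycle lasts 22 time units. The acting need's probe gate $P_j$ is on during $[0,14]$. A source is selected at time 2, and its gate $I_k$ is on during $[2,12]$. The sign of the answer memory $\operatorname{Re}z_j$ is scored at time 14, with a coin used if $|\operatorname{Re}z_j|<0.2$. A drive $u_j=\pm3$ corrects the answer during $[14,18]$.

Independent draws make the reading assisted with probability $0.5$ and the action a guess with probability $0.2$. The pulse occupies $[14,16]$ in assisted cycles without a guess, so it occurs with probability $0.4$.

We write the equations of ref. [4] for the cavity field $b$, record $x$, memory $z$ and reader force $r$, which is the rescaled reader field. Omitting link indices,

$$
\begin{aligned}
\dot b&=\kappa\{[-1+\mathrm i(3-x)]b+2+\mathrm i\sqrt{0.2}\,(P_j+I_k)\}+\nu_b\sqrt\kappa\,\dot W_b,\\
\dot x&=\gamma(|b|^2-x+\chi|r|^2)+\Pi+\nu_x\dot W_x,\\
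\dot r&=\kappa_r[-(1+\mathrm id)r+g_0I_k(y_k-z_j)],\\
\dot z_j&=F(z_j)+\textstyle\sum_kI_kr_{jk}+u_j,\\
2\dot\epsilon&=[P_j|r|^2-0.1]_+-\epsilon,
\end{aligned}\tag{6}
$$

where $F(z)=[\frac{1-G}2-|z|^2]z+\frac{1+G}2z^*$. The Brownian motions are independent, $W_b$ is complex, and $x$ is reflected at zero. Initially $b=r=z=\epsilon=0$.

The reader detuning is $d=(x-2-\sqrt2)/0.6$, except that $d=0$ on the assisted link. We take $g_0=0.7$, consistent with the gains quoted in ref. [4], and a rescaled absorption $0\le\chi\le1/12$. The trace constants are our choice. With sensing signals $S_k=|b_{jk}|^2$, selection follows

$$
p_k=0.9\,\frac{\exp(\beta S_k/S_\Sigma)}{\sum_l\exp(\beta S_l/S_\Sigma)}+\frac{0.1}N,\qquad S_\Sigma=\sum_lS_l. \tag{7}
$$

Protection and revision are tested over a reading interval, along the actual record paths and from the actual reader and memory states. Protection concerns stored answers with $|\operatorname{Re}z|\ge1/2$.

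### Reader and memory bounds

**Lemma 1.** *For sufficiently small absolute $\eta\in(0,0.04]$ and sufficiently large $C_0$, the following hold when $G,\kappa_r\ge C_0$.*

*(i) Protection and revision hold if the valid record starts in $[2.5,3.7]$, the others start in $[0,0.75]$, and each moves by at most $\eta$ during the reading.*

*(ii) An assisted reading sets the answer to the source's sign. Its contribution to the trace has area $A\in[1/2,3/4]$ over that cycle's pulse interval.*

*(iii) The contribution of any reading has total area below $4\times10^{-4}$ over all later pulse intervals.*

*Proof.* We have $\operatorname{Re}(z^*F)\le|z|^2-|z|^4$ and $\operatorname{Im}F=-(G+|z|^2)\operatorname{Im}z$. At any detuning,

$$\frac{d|r|}{dt}\le\kappa_r[-|r|+0.7(3+|z|)].$$

In the protocol, at most one reader or the correction acts on a memory. Since $1.8^3-1.8>3.36$, the region $|z|\le1.8$, $|r|\le3.36$ is invariant. In tests with up to three readers, the region $|z|\le2.4$, $|r|\le3.78$ is invariant, since $2.4^3-2.4>3\times3.78$. In both cases $|\operatorname{Im}z|\le12/G$ and $\dot z=O(1)$.

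Let $\bar d_k$ be the detunings at the start of a reading. Put $\hat z=z+\sum_kr_k/[\kappa_r(1+\mathrm i\bar d_k)]$, summing over open readers. Equation (6) gives exactly

$$\dot{\hat z}=F(z)+\sum_k\frac{g_0(y_k-z)-\mathrm i(d_k-\bar d_k)r_k}{1+\mathrm i\bar d_k}.$$

Thus $q=\operatorname{Re}\hat z=\operatorname{Re}z+O(1/\kappa_r)$ obeys

$$
\dot q=q-q^3+\sum_kg_k(y_k-q)+O(\eta+G^{-1}+\kappa_r^{-1}),\qquad g_k=\frac{0.7}{1+\bar d_k^{\,2}}. \tag{8}
$$

We now omit the error terms. Each conclusion below has a strict margin, so it survives when they are small enough. By symmetry we treat one sign.

(i) Two non-valid readers have total gain below $0.07$, and the valid reader has gain above $0.21$. For protection we use a barrier, as in ref. [4]. At $q=0.4$, we have $\dot q\ge q-q^3-0.07(3+q)=0.098$, so the answer cannot cross.

For revision, $\dot q\ge0.42+0.72q-q^3$. This is at least $0.7$ on $[-1.8,-1]$ and at least $0.18$ on $[-1,0.5]$. Hence $q$ passes $0.5$ within $0.8/0.7+1.5/0.18<9.5$ units and stays above it, also during the delay before scoring.

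(ii) Under assistance, $\dot q=2.1+0.3q-q^3$, whatever the record does. The right side is at least $1.4$ on $[-1.8,1]$, at least $0.29$ on $[1,1.3]$, and at most $-0.22$ on $[1.4,1.8]$. Thus $q\in[1.3,1.4]$ from $3.1$ units into the reading, and the answer follows the source.

Because $\dot z=O(1)$, the reader equation gives $r=0.7(3-z)+O(\kappa_r^{-1}+e^{-\kappa_rt})$. The trace contribution at the end of the reading therefore lies between

$$(0.49\times1.6^2-0.1)(1-e^{-3.45})>1.11$$

and

$$(0.49\times1.7^2-0.1)(1-e^{-3.45})+11.2(e^{-3.45}-e^{-5})<1.56.$$

Reader decay after the gate closes adds $O(1/\kappa_r)$. Integration over the pulse multiplies these bounds by $2(e^{-1}-e^{-2})$, giving $0.51<A<0.73$.

(iii) A reader that has been closed for ten units lies below the trace cutoff. A link therefore gains trace only when its own need selects it. That contribution is at most $11.3$ at scoring, so its later area is at most $22.6\sum_{n\ge1}e^{-11n}<4\times10^{-4}$. ∎

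### Credit from one reading

Fix a link of need $j$. Let $\mathcal G_i$ contain all randomness preceding that need's $i$th selection draw, with two exceptions. We omit the flips at the end of the preceding cycle, and the flip of $j$'s hidden sign at the end of the preceding reading.

The omitted flips cannot yet have affected the network. The sources have been closed since they occurred, and the preceding score and correction concerned another need. Thus the link's selection probability $p_i$ is $\mathcal G_i$-measurable. The outcome of decision $i$ is $\mathcal G_{i+1}$-measurable.

An assisted valid reading succeeds exactly when the hidden sign does not flip at its end. This has probability $0.9$, independently of $A$.

For a non-valid source, consider the product of the source sign and the scored hidden sign. It contains four flips independent of $\mathcal G_i$: three of the hidden sign and one of the source. Success therefore has conditional probability at most $(1+0.8^4)/2<0.705$. In the very first cycle we omit the initial signs instead, and the probability is $1/2$.

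Let $\iota_i$ indicate that the link is selected. If it is selected and a pulse follows, put $\xi_i^+=2As$ and $\xi_i^-=10A(1-s)$. Otherwise put $\xi_i^\pm=0$. These are the writes in units of $a$, before the limiting factors of Eq. (1). Lemma 1 gives

$$
\begin{aligned}
\mathbb E[\xi_i^+-\xi_i^-\mid\mathcal G_i]&\ge0.4(0.9-0.5)p_i=0.16p_i&&\text{(valid)},\\
\mathbb E[\xi_i^--\xi_i^+\mid\mathcal G_i]&\ge0.4(5\times0.295-1.5\times0.705)p_i\ge0.16p_i&&\text{(non-valid)},\\
\mathbb E[\xi_i^-\mid\mathcal G_i]&\ge0.2p_i&&\text{(either)}.
\end{aligned}\tag{9}
$$

By Lemma 1(iii), all later writing from this reading totals at most $0.004\iota_i$ in the same units.

### Record motion and accumulated attention

Write $X=x/a$ and $D(x)=1+(3-x)^2$. Let $U(t',t)$ be the sum of a link's selection probabilities over its need's decisions in $[t',t)$.

**Lemma 2.** *Assume Eq. (2), with $c_1$ small and $a\le\eta$. For each round $n$ and $1\le h\le\eta/a$, there is an event $E(n,h)$ of probability at least $1-CN^3e^{-ch}$ with the following property. Put $E_*=\bigcap_{n\le T}E(n,\eta/a)$. On $E(n,h)\cap E_*$, for every link, every $t$ in the closed round $n$ and every $t'\le t$,*

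$$X(t)\ge\min\{X(t')+U(t',t)/20,\ 3.3/a\}-h\quad\text{if valid on }[t',t), \tag{10}$$

$$X(t)\le\max\{X(t')-U(t',t)/20,\ 1\}+h\quad\text{if non-valid on }[t',t), \tag{11}$$

$$X(t)\le\min\{X(t')+4U(t',t),\ 3.6/a\}+h\quad\text{in all cases}. \tag{12}$$

*In each cycle of that round, records move by at most $ah$ during sensing and reading. At selection,*

$$S_k=4.2/D(x_k)+O(ah). \tag{13}$$

*Proof.* We may assume that $h$ exceeds an absolute constant, since otherwise the probability bound is vacuous. Put $h'=h/10$. The event $E(n,h)$ requires the following bounds for every link.

*Writing.* Let $Y_i$ be either $\pm(\xi_i^+-\xi_i^-)-0.004\iota_i$, with the plus sign at valid decisions, or $\xi_i^--0.004\iota_i$. Then $|Y_i|\le8\iota_i$, and Eq. (9) gives $\mathbb E[Y_i\mid\mathcal G_i]\ge0.15p_i$. With $\theta=1/2000$,

$$\mathbb E[e^{-\theta Y_i}\mid\mathcal G_i]\le1-0.15\theta p_i+64\theta^2p_i\le e^{-0.11\theta p_i}.$$

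Also $\mathbb E[e^{\iota_i}\mid\mathcal G_i]\le e^{(e-1)p_i}$. Iterate these bounds over $m<i\le n$. Markov's inequality and $p_i\ge0.1/N$ give

$$\Pr\Big(\sum Y_i<0.1\sum p_i-h'\Big)\le e^{-\theta h'-0.001\theta(n-m)/N},$$

$$\Pr\Big(\sum\iota_i>2\sum p_i+h'\Big)\le e^{-h'-0.02(n-m)/N}.$$

Excluding these events for all $m$ and both choices of $Y$ costs probability at most $CNe^{-ch}$.

*Record noise.* Put $\mu=a/(11000MN)$. For small $c_1$, we have $\nu_x^2\le\mu a$ and $6\gamma\le\mu$. Let $t_n$ be the end of round $n$. The line-crossing formula for Brownian motion, applied backwards from $t_n$, gives

$$\nu_x|W_x(t_n)-W_x(t_n-u)|\le\mu u+ah'\qquad(0\le u\le t_n),$$

except with probability at most $2e^{-2h'}$.

*Field noise.* Split $b=b^0+\tilde b$ into the responses to the drive and to the noise, along the actual record path. The drive has power at most $4.8$, so $|b^0|\le\sqrt{4.8}$. Complex Brownian noise is invariant under an adapted phase rotation. Hence $|\tilde b|$ is the modulus of an Ornstein–Uhlenbeck process of rate $\kappa$ and variance $O(\nu_b^2)$.

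Cover the round by $O(M\kappa)$ intervals of length $1/\kappa$. The Gaussian maximal inequality gives $|\tilde b|\le ah$ throughout, except with probability at most

$$CM\kappa\exp(-ca^2h^2/\nu_b^2)\le CMe^{-h}.$$

A union over fewer than $N^2$ links proves the probability bound.

*Consequences.* On $E_*$, we always have $|b|^2<5$ and $\chi|r|^2<1$. The passive velocity is thus at most $6\gamma$, and at least $-6\gamma$ where $x\le6$. Each complete round adds at least $0.1/N$ to $U$, while $22M\mu/a=0.002/N$. Passive flow and noise together therefore move $X$ by at most $0.04U+2h'+O(1)$. Incomplete cycles and traces left from before $t'$ change the writing sums by $O(1)$.

While a valid record stays below $3.3$, positive writing acts in full, negative writing acts at most in full, and reflection can only raise it. Its increase in $X$ is therefore at least

$$0.06U-3h'-O(1)\ge U/20-h.$$

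Apply this from $t'$, or from the last visit to $3.3$ if there is one. This proves Eq. (10).

Above $X=1$, negative writing acts in full and there is no reflection. The same argument then proves Eq. (11). Above $x=3.6$ only negative writing acts, so the second choice of $Y$ gives the ceiling in Eq. (12). Positive writing totals at most $1.504\sum\iota_i+O(1)$, which gives the other bound in Eq. (12).

No writing occurs during sensing and reading. The record then moves by at most $a[4h'+O(1)]\le ah$, allowing for reflection. During the two sensing units the drive is constant, with power $4.2$. The linear equation for $b^0$ places it within $O(e^{-2\kappa}+ah)$ of its settled value at the final record. Since $e^{-2\kappa}\le a$ and $|\tilde b|\le ah$, Eq. (13) follows. ∎

### Selection bounds

Say that a link *leads* if its exponent in Eq. (7) exceeds every other by at least $\ln[(N-1)(9N-1)]$. The others then share at most $1/(9N)$ of the exponential weights. The leader has $p\ge0.9$, and every other link has $p\le0.2/N$. We use two sufficient conditions.

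*Large contrast.* Suppose that one record lies in $[2.5,3.7]$ and the others in $[0,0.75]$. The settled signal ratio is at least $6.0625/1.49>4.06$. On $E_*$, Eq. (13) keeps the actual ratio above $4$ if $\eta$ is small. As in ref. [4], the exponent gap is then at least $3\beta/(N+3)$. The link leads when $\beta\ge\beta_N$.

*Small contrast.* The function $1/D$ has slope at least $0.06$ on $[0,2.3]$, and is at least $1/D(2.3)$ on $[2.3,3.7]$. Suppose that the competitors have $X\le B$ and one link has $X\ge B+Kh$, where $a(B+Kh)\le2$. On $E(n,h)\cap E_*$, Eq. (13) gives a signal gap of at least $ah$ for a sufficiently large absolute $K$. Since $S_\Sigma\le5N$, the link leads when $\beta\ge5N/a$ and $h\ge\ln(9N^2)$.

### Proof of Theorem 1

Fix $\eta$ as above. Choose $c_0\le\eta$ so small that

$$\Pr(E_*^{\,c})\le TCN^3e^{-c\eta L/c_0}\le\alpha/2.$$

We work on $E_*$. Equations (11) and (12), with $h=\eta/a$, give statement (ii) and the ceiling $x\le3.64$.

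Let $t_0$ be a need's latest assignment time. Call the need *settled* at time $t$ if both of these hold:

- Its valid link has $U(t_0,t)\ge66/a$.
- Each non-valid link has $U(t',t)\ge20X(t')$ for some $t'\in[t_0,t]$.

A settled need remains settled until its next reassignment. By Eqs. (10) and (11), its valid record is at least $3.3-\eta$ and its others are at most $a+\eta$. Lemma 1 and the large-contrast bound make it functional. This applies in both settings, because $5N/a\ge\beta_N$. It remains to bound the settling time.

**Setting (a).** After $\lceil740N/a\rceil$ rounds, exploration alone gives every link $U\ge74/a$. The need is then settled.

**Setting (b).** Put

$$h=C_1[\ln(NR/\alpha)+L/N],\qquad\tau'=\lceil C_2Nh\rceil,$$

with $C_1\ge1/c_0$. Then $Nh\ge1/a$ and $h\ge\ln(9N^2)$. We choose $C_2$ below, independently of $C_1$, and finally choose $C$ so that $\tau\ge\tau'$.

Let $\eta_1=\min\{\eta,\,2/(76+2K)\}$. If $ah>\eta_1$, taking $C_2\ge740/\eta_1$ reduces the claim to the preceding argument. Assume therefore that $ah\le\eta_1$.

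Require $E(n,h)$ in the round before each reassignment and the $\tau'$ rounds after each assignment. For large $C_1$, this fails with probability at most $R(\tau'+1)CN^3e^{-ch}\le\alpha/2$.

We argue by induction over a need's assignments. The hypothesis is that, at $t_0$, all its links except the outgoing valid link $o$ have $X\le2h$. This holds initially, when there is no outgoing link. Let $v$ be the new valid link. By Eq. (11), links other than $o$ and $v$ satisfy $X\le3h$ for the next $\tau'$ rounds.

*Release.* Suppose that $X_o>(75+K)h$ at each of the first $\lceil83/a\rceil\le84Nh$ decisions. If $o$ has led at all the earlier ones, Eq. (12) gives

$$X_v\le3h+4\,(0.2/N)\,84Nh<75h.$$

The small-contrast bound shows that $o$ leads again. Hence it leads at all these decisions and accumulates $U\ge74/a$. Equation (11) then gives $X_o\le1+h$ at the next decision.

In every case, therefore, $X_o\le(75+K)h$ at some time $t_1$ within the first $85Nh$ decisions. For the initial assignment take $t_1=t_0$.

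*Search.* From $t_1$ to the end of the $\tau'$ rounds, Eq. (11) keeps every non-valid link at $X\le(76+K)h$. After a further $\lceil200(77+2K)Nh\rceil$ decisions, exploration gives every link

$$U(t_1,t)\ge20(77+2K)h.$$

The non-valid links now meet the settling condition. Equation (10) gives $X_v\ge(76+2K)h$ for the rest of the $\tau'$ rounds.

*Capture.* The small-contrast bound now makes $v$ lead. After another $\lceil74/a\rceil\le75Nh$ decisions it has $U\ge66/a$, and the need is settled.

The three stages fit within $\tau'$ rounds for a sufficiently large absolute $C_2$. At the next reassignment, Eq. (11) and the settling condition give $X\le1+h\le2h$ on every previously non-valid link. This restores the hypothesis and completes the proof. ∎

### Proof of Theorem 2

Readings and scores alternate, with one flip opportunity between consecutive observations. Each observation reveals one of the independent signs exactly. The likelihood of a history is therefore a product of factors for the learner's choices and factors $(1\pm0.8^m)/2$. Here $m$ counts flip opportunities since that sign was last observed, with $m=\infty$ if it never was. The learner's factors cancel in likelihood ratios.

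Making source $k$ valid for the first need merges two streams: the readings of $k$ and that need's scores. A factor changes only when its immediate predecessor in the merged stream comes from the other stream. Their distance $m$ is odd, and both versions of the factor lie between $(1-0.8^m)/2$ and $(1+0.8^m)/2$. By convexity, its logarithm changes by at most

$$\ln\frac{1+0.8^m}{1-0.8^m}\le2.75\times0.8^m.$$

Charge this amount to the corresponding pair of a score and a reading. Each score has at most two readings at each odd distance, and each reading belongs to one source. Over $\tau$ rounds, the charges summed over *all* sources are at most

$$2\times2.75\,\tau\sum_{m\ \rm odd}0.8^m<13\tau. \tag{14}$$

*Dependence on size.* Fix the other needs' assignments, leaving $N-M+1$ candidates for the first need. Let $\mathbb P_k$ be the law when candidate $k$ is valid, and $\mathbb P_0$ the law when none is. Put $\Lambda_k=d\mathbb P_k/d\mathbb P_0$ over the first $\tau$ rounds. Equation (14) gives $\sum_k|\ln\Lambda_k|\le13\tau$ on every history.

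Let $\hat k$ be the source named after these rounds. Jensen's inequality, applied to $N-M$ candidates other than $\hat k$, gives

$$(N-M+1)\alpha\ge\sum_k\mathbb P_k(\hat k\ne k)=\mathbb E_0\sum_{k\ne\hat k}\Lambda_k\ge(N-M)\,e^{-13\tau/(N-M)}.$$

This proves the first bound in Eq. (3).

*Dependence on the horizon.* Place checkpoints after $\tau,2\tau,\ldots$ rounds. Let $B_i$ be the event that the learner names the original source at checkpoints $1,\ldots,i$ but not at checkpoint $i+1$. The horizon contains at least $T/\tau-2\ge T/(2\tau)$ such events with $i\ge1$. They are disjoint, so $\sum_i\mathbb Q_\infty(B_i)\le\alpha$ under the law $\mathbb Q_\infty$ with no reassignment.

Let $\mathbb Q_i$ be the law with a reassignment at checkpoint $i$. The names given up to that checkpoint have the same law as under $\mathbb Q_\infty$. Hence $\mathbb Q_i(B_i)\ge1-2\alpha\ge1/3$.

Only three streams are affected: the scores, the old source and the new source. The first observation of each after the change contributes at most $\ln9$ to the log-likelihood ratio. Compare each remaining factor, under either law, with its value for unmerged streams. These differences are covered by the charges of the two sources in Eq. (14). Thus $|\ln(d\mathbb Q_i/d\mathbb Q_\infty)|\le13\tau+7$ up to checkpoint $i+1$, and

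$$\alpha\ge\frac{T}{6\tau}\,e^{-13\tau-7}.$$

Since $13\tau+7+\ln(6\tau)\le22\tau$, the second bound in Eq. (3) follows.

*Uniform reading.* Each reading now uses one of the two affected sources with probability $2/N$. Their total charge has mean at most $26\tau/N$, so it exceeds $156\tau/N$ with $\mathbb Q_i$-probability at most $1/6$. Removing that event from $B_i$ leaves probability at least $1/6$. The same change of measure gives

$$\alpha\ge\frac{T}{12\tau}\,e^{-156\tau/N-7},$$

which implies Eq. (4). ∎
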